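\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ep}{\epsilon}

\title[No supersonic transport in generic diatomic FPUT]{Generic diatomic Fermi-Pasta-Ulam-Tsingou lattices carry no energy faster than sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long time behavior of diatomic Fermi-Pasta-Ulam-Tsingou (FPUT) lattices. Monatomic lattices have supersonic solitary waves, but their diatomic counterparts are conjectured to radiate into the optical band and erode. We prove that, for any two distinct masses and a generic pair of smooth nearest neighbor spring laws, every finite energy solution eventually has no energy outside the sound cone. The solution may have any size and shape. In particular such lattices have no supersonic solitary waves, traveling breathers or quasi-periodic pulses. More precisely, given a bound on the solutions and a supersonic speed, an open and dense set of lattices obeys a light cone estimate at that speed, with exponential tails. The proof extracts an exactly nonradiating solution from any failure of the estimate, and then removes all such solutions at once by perturbing the springs.
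\end{abstract}

\maketitle

Our subject is the fate of supersonic waves in a diatomic Fermi-Pasta-Ulam-Tsingou (FPUT) lattice. Particles indexed by $j\in\Z$ lie on a line, and springs join each one to its two neighbors. The masses $m_j>0$ and the spring potentials $V_j$ have period two in $j$, and $m_0\ne m_1$. The displacements $y_j$ from equilibrium obey
\begin{equation}\label{newton}
m_j\ddot y_j=V_j'(y_{j+1}-y_j)-V_{j-1}'(y_j-y_{j-1}).
\end{equation}
We assume that each $V_j$ vanishes at the origin, is positive elsewhere and is unbounded on both half lines. The two springs have the same stiffness $k_s=V_j''(0)>0$, but their anharmonic parts may differ. The speed of sound is $c_{sound}=\sqrt{2k_s/(m_0+m_1)}$.

A monatomic lattice has supersonic solitary waves \cite{FWa,FP1}, and the small ones are asymptotically stable \cite{FP4,Miz}. In a diatomic lattice long waves follow the Korteweg-de Vries (KdV) equation for long times \cite{CCPS,GMWZ}, but every supersonic speed resonates with the optical band. Faver and Wright \cite{FW} showed that the KdV soliton continues to a nanopteron, a traveling wave with a tiny periodic ripple at infinity. Related waves are constructed in \cite{HW,Fa,FH1,FH3,DS}. Faver and Wright then asked what becomes of a localized wave once the KdV approximation expires. They conjectured that it slowly turns into radiation. They also named two alternatives: convergence to a traveling breather or quasi-periodic structure, and convergence to a true solitary wave with an exceptional speed.

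The evidence for erosion is numerical \cite{GSWW} or comes from a simplified model \cite{Wr}; see \cite{HMWW} for a related effect in random lattices. Even the existence or nonexistence of solitary waves in dimers is listed as open in \cite{Fa26}. One cannot expect erosion in every lattice. When the two springs are identical, asymptotics and computations find solitary waves at special parameter values \cite{VSWP,FH2}. It is therefore natural to ask what happens in a typical lattice. We answer this for all solutions, with no long wave or small amplitude hypothesis.

\begin{theorem}\label{nontech}
Fix any masses $m_0\neq m_1$ and any stiffness $k_s$. For a generic pair of smooth potentials $(V_0,V_1)$, the following is true of every solution of \eqref{newton} whose initial strains and velocities are square summable. For each $v>c_{sound}$, the energy in the region $|j|\ge v|t|$ tends to zero as $t\to\pm\infty$.
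\end{theorem}

``Generic" means that the pair lies in a countable intersection of open dense sets in the $C^\infty$ topology. So in a generic dimer every supersonic wave erodes, and neither alternative occurs at a supersonic speed. The technical version, Theorem \ref{main}, is an estimate with exponential tails that is uniform over bounded sets of solutions. Known light cone bounds for classical anharmonic lattices, such as \cite{RS,IST}, involve a velocity that depends on the nonlinearity or on the data. Here the velocity is any number above the {\it linear} speed of sound, however large the solutions are. For monatomic lattices this is false because of the waves of \cite{FP1}.

The theorem does not say whether a given lattice, such as the one with force $r+r^2$ in \cite{FW}, is among the good ones. For an arbitrary lattice we prove a dichotomy: either the estimate holds or there is an exactly nonradiating supersonic solution.

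Several ideas in the proof come from earlier work. Weighted energy monotonicity and the reduction to a nonradiating solution follow Martel and Merle \cite{MM}; Mizumachi \cite{Miz} used such monotonicity on lattices. That radiation looks like damping in a moving exponential weight goes back to \cite{PW}. Our counting of solutions is modeled on dimension bounds for invariant sets \cite{MP}, and we play dimension against a large number of parameters as in \cite{SYC}. For traveling waves we make the codimension count for embedded solitons \cite{CMYK} rigorous by transversality \cite{Sm}. The general expectation that generic Hamiltonian wave equations have only simple asymptotic states is due to Komech \cite{Ko}.

The main obstacle is specific to FPUT. A change in a spring law acts on infinitely many springs at once, and it sees only one number, the strain. Its effects at different places might therefore cancel. We prevent this by first making a high derivative of the potentials very rough, so that the motion of each spring records the strains of its neighbors. Because the final estimate is stable under perturbation, the roughness can be smoothed away afterwards.

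The paper is arranged as follows.
\begin{itemize}
\item Section \ref{ND} rescales \eqref{newton} and fixes the spaces of potentials.
\item Section \ref{FL} computes the energy flux and defines the nonradiating solutions, which we call pulses.
\item Section \ref{MR} states two key propositions and derives the main results from them.
\item Sections \ref{PA}, \ref{RO} and \ref{PB} prove those propositions.
\item Section \ref{CQ} discusses what remains open.
\end{itemize}

\section{Nondimensionalization and the first order system}\label{ND}

Rescaling the masses, the potentials and time, we may assume that
\[
m_0+m_1=2,\qquad V_j''(0)=1,\qquad\text{and so}\qquad c_{sound}=1 .
\]
With $r_j:=y_{j+1}-y_j$ and $q_j:=\dot y_j$, equation \eqref{newton} becomes
\begin{equation}\label{sys}
\dot r_j=q_{j+1}-q_j,\qquad m_j\dot q_j=V_j'(r_j)-V'_{j-1}(r_{j-1}).
\end{equation}
Eliminating $q$ gives
\begin{equation}\label{second}
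\ddot r=-LV'(r),\qquad (LF)_j:=\frac{F_j-F_{j+1}}{m_{j+1}}+\frac{F_j-F_{j-1}}{m_j}.
\end{equation}
We write $u_j=(r_j,q_j)$ and $|u_j|^2=r_j^2+m_jq_j^2$. For $b\in\R$ let $\|u\|_b^2:=\sum_je^{2bj}|u_j|^2$, and let $\|u\|:=\|u\|_0$ be the norm of $\ell^2$. The shift by one cell is $(Su)_j:=u_{j+2}$. The harmonic lattice, with $V_j=r^2/2$, is written $\dot u=Au$; the operator $A$ is bounded and skew-adjoint on $\ell^2$.

Let $\V$ be the set of pairs $V=(V_0,V_1)$ of smooth potentials as above. Give it the topology of locally uniform convergence of all derivatives. It is a $G_\delta$ subset of an affine Fr\'echet space, and hence a Baire space. If $V\in\V$, conservation of
\[
H(u):=\sum_j \tfrac12m_jq_j^2+V_j(r_j)
\]
confines the strains to a compact interval. Thus every $\ell^2$ solution is global and bounded in $\ell^2$.

For $R>0$ let $\PP_R\supset\V$ be the set of pairs of $C^3$ functions with $V_j(0)=V_j'(0)=0$, $V_j''(0)=1$ and $V_j>0$ on $[-R,R]\setminus\{0\}$. It carries the $C^3[-R,R]$ seminorm.

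Now fix $R>0$ and $v>1$. Unless we say otherwise, a {\it solution} is a solution of \eqref{sys} on $\R$ with $\sup_t\|u(t)\|\le R$. Constants called $C$ depend only on the masses, $R$, $v$ and a number $K_0$ such that $V_j\ge r^2/K_0$ and $|V_j'''|\le K_0$ on $[-R,R]$. One such $K_0$ serves for a whole neighborhood in $\PP_R$.

\section{The energy flux and the nonradiating solutions}\label{FL}

\subsection{The flux}
Place the $j$th spring at $z_j:=j+m_j/2$. For a positive weight $h$ put
\[
\E_h(u):=\sum_j\tfrac12h(j)m_jq_j^2+h(z_j)V_j(r_j),
\]
and let $Q_h$ be the same expression with $r^2/2$ in place of $V_j$. If $|h'|\le h$, both are comparable to $\sum_jh(j)|u_j|^2$. The energy density and the flux are
\[
e_j:=V_j(r_j)+\tfrac14(m_jq_j^2+m_{j+1}q_{j+1}^2),\qquad J_j:=-\tfrac12V_j'(r_j)(m_jq_j+m_{j+1}q_{j+1}).
\]
Our basic weight is $h_\alpha(x):=1/(1+e^{-\alpha x})$. It satisfies $|h_\alpha''|\le\alpha h_\alpha'$ and $0<h_\alpha'(x)\le\alpha e^{-\alpha|x|}$.

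\begin{lemma}\label{flux}
Let $0<\alpha\le1$ and $0\le c\le v$. Along solutions of finite weighted energy the following hold.
\begin{enumerate}[(i)]
\item $|J_j|\le(1+C|r_j|)e_j$. For the harmonic lattice, $|J_j|\le e_j$.
\item If $|h'|\le\alpha h$, then $|\frac{d}{dt}\E_{h(\cdot-ct)}|\le C\alpha\E_{h(\cdot-ct)}$.
\item If $|h''|\le \alpha h'$, then
\[
\frac{d}{dt}\E_{h(\cdot-ct)}=\sum_jh'(j-ct)\big(J_j-ce_j+O(\alpha e_j)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m_j+m_{j+1}=2$, we have $|J_j|\le\frac12V_j'(r_j)^2+\frac14(m_jq_j^2+m_{j+1}q_{j+1}^2)$. This gives (i). Summation by parts yields
\[
\frac{d}{dt}\E_h=-\sum_jV_j'(r_j)\big[(h(z_j)-h(j))q_j+(h(j+1)-h(z_j))q_{j+1}\big].
\]
Here $z_j-j=m_j/2$ and $j+1-z_j=m_{j+1}/2$, so (ii) and (iii) follow from the mean value theorem.
\end{proof}

Fix $1<v_0<v_1<v_2<v$. By Lemma \ref{flux} we can fix $a=2b\in(0,1)$ and $\delta_0>0$, depending only on the same data as $C$, so that for all $y\in\R$
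\begin{equation}\label{mono}
\frac{d}{dt}\E_{h_a(\cdot-y-v_1t)}\le C\sum_{j:\,|r_j|>\delta_0}h_a'(j-y-v_1t)e_j .
\end{equation}
We take $a$ small enough that the harmonic flow also satisfies, for $t\ge0$,
\begin{equation}\label{free}
Q_{h_a(\cdot-y-v_1t)}(e^{tA}u)\le Q_{h_a(\cdot-y)}(u),\qquad
Q_{e^{\pm a\cdot}}(e^{\pm tA}u)\le e^{av_0t}Q_{e^{\pm a\cdot}}(u).
\end{equation}
Put $\gamma:=b(v_2-v_1)$.

\subsection{Pulses}
\begin{definition}
A {\rm pulse} is a nonzero solution such that, for some $K$ and all $t\ge0$,
\begin{equation}\label{pulse}
\|u(t)\|_{-b}+\|u(-t)\|_{b}\le Ke^{-bv_2t}.
\end{equation}
\end{definition}
Thus a pulse comes in supersonically from the left, goes out supersonically to the right and leaves nothing behind.

A pulse is never reversed: there are no $n,t,t'$ with
\begin{equation}\label{reverse}
(r(t),q(t))=S^n(r(t'),-q(t')).
\end{equation}
Otherwise $\|u(t+s)\|_b$ would be a constant multiple of $\|u(t'-s)\|_b$. Then $\|u\|^2\le\|u\|_b\|u\|_{-b}$ would tend to zero, although $H(u)>0$. In particular $q(t)\ne0$, and so $\dot r(t)\ne0$, for every $t$.

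Call $(P,t_*)\in2\Z\times\R$ a {\it period} if $u_{j+P}(t+t_*)=u_j(t)$ for all $j$ and $t$. A pulse is {\it periodic} if it has a nonzero period, and {\it aperiodic} otherwise. A nonzero period has $t_*\neq0$ because $u\in\ell^2$, and \eqref{pulse} then gives $P/t_*\ge v_2$. So the periods of a periodic pulse form a cyclic group. We call its generator with $P>0$ the minimal period. Solitary waves and traveling breathers are the periodic cases.

\subsection{The adjoint equation}
The adjoint of the linearization of \eqref{sys} at $u$ is the following equation for $\psi=(f,g)$:
\begin{equation}\label{adj}
\dot f_j=V_j''(r_j)\phi_j,\qquad m_j\dot g_j=f_j-f_{j-1},\qquad\text{where}\quad\phi_j:=g_{j+1}-g_j .
\end{equation}
Both $\phi$ and $\dot r$ solve
\begin{equation}\label{lin}
\ddot\phi=-L(V''(r)\phi).
\end{equation}
Suppose that $\Delta$ solves the linearization of \eqref{sys} with an additional force $\Xi_j$ in the $j$th spring. Summation by parts gives
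\begin{equation}\label{pair}
\frac{d}{dt}\langle\Delta,\psi\rangle=-\sum_j\Xi_j\phi_j .
\end{equation}

\begin{definition}
A solution $\psi$ of \eqref{adj} is {\rm admissible} if, for some $K$ and all $t\ge0$,
\begin{equation}\label{adm}
\|\psi(t)\|_{b}+\|\psi(-t)\|_{-b}\le Ke^{bv_1t}.
\end{equation}
A pulse is {\rm regular} if, among the finitely supported data $\psi(0)$, those giving admissible solutions form a subspace of finite codimension.
\end{definition}

By \eqref{pulse}, \eqref{adm} and Cauchy-Schwarz, for each fixed $i$,
\begin{equation}\label{overlap}
\sum_j|u_j(t)||\psi_{j+i}(t)|\le Ce^{b|i|}K^2e^{-\gamma|t|}.
\end{equation}
Since $A$ is skew-adjoint, $|\frac{d}{dt}\|\psi\||\le C\sum_j|r_j||\phi_j|$. Hence $\sup_t\|\psi(t)\|$ is bounded in terms of $K$.

\section{Openness/density/decay}\label{MR}

\subsection{Key propositions}
For $N\in\N$, say that $V\in\PP_R$ has property $(M_N)$ if all solutions and all $y\in\R$ satisfy
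\begin{equation}\label{MN}
\E_{h_{1/N}(\cdot-y-vN)}(u(N))\le\E_{h_{1/N}(\cdot-y)}(u(0)).
\end{equation}
Let $\G(R,v)$ be the union over $N$ of the interiors of the sets $\{V\in\PP_R:(M_N)\text{ holds}\}$. It is open.

\begin{proposition}\label{A}
If $V\in\PP_R\setminus\G(R,v)$, then the lattice has a regular pulse. Moreover there is $c\ge v$ such that this pulse satisfies
\begin{equation}\label{conc}
\lim_{t\to\pm\infty}\sum_{|j-ct|\ge\ep|t|}|u_j(t)|^2=0\qquad\text{for all $\ep>0$.}
\end{equation}
\end{proposition}

\begin{proposition}\label{B}
Let $V\in\V$ and let $p\ge3$ be an integer. Then $V$ is a limit in $C^p[-R-1,R+1]$ of $C^p$ pairs in $\PP_R$ that have no regular pulse.
\end{proposition}

We prove Proposition \ref{A} in Section \ref{PA}, and Proposition \ref{B} in Sections \ref{RO} and \ref{PB}.

\subsection{The main result}
\begin{theorem}\label{main}
Let $m_0\ne m_1$, $R>0$ and $v>1$. The set $\G(R,v)\cap\V$ is open and dense in $\V$. For each $V\in\G(R,v)$ there are $\alpha,C_*>0$ such that every solution with $\sup_t\|u(t)\|\le R$ satisfies
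\begin{equation}\label{cone}
\sum_jh_\alpha(\pm j-y-vt)|u_j(t)|^2\le C_*\sum_jh_\alpha(\pm j-y)|u_j(0)|^2
\end{equation}
for all $t\ge0$ and $y\in\R$. In particular,
\begin{equation}\label{cone2}
\sum_je^{\pm\alpha j}|u_j(t)|^2\le C_*e^{\alpha vt}\sum_je^{\pm\alpha j}|u_j(0)|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Openness holds by definition. Let $V\in\V$ and $p\ge3$. By Propositions \ref{A} and \ref{B}, there are elements of $\G(R,v)$ arbitrarily close to $V$ in $C^p[-R-1,R+1]$. Since $\G(R,v)$ is open in $\PP_R$, we may take them to be smooth. Patch such an element to $V$ using a cutoff that equals one on $[-R,R]$ and is supported in $(-R-1,R+1)$. The result lies in $\G(R,v)\cap\V$ and is close to $V$ in $C^p$. This proves density.

Suppose that $(M_N)$ holds and put $\alpha=1/N$. Iterate \eqref{MN} and use Lemma \ref{flux}(ii) between multiples of $N$. This gives \eqref{cone} with the plus sign. Next apply \eqref{MN} to the solution $(r(N-t),-q(N-t))$ and subtract both sides from $H$. Since $1-h_\alpha(x)=h_\alpha(-x)$, the result is the mirror image of \eqref{MN}, and it gives the minus sign. To get \eqref{cone2}, multiply \eqref{cone} by $e^{\alpha y}$ and let $y\to\infty$.
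\end{proof}

The next statement is Theorem \ref{nontech} in rescaled units.

\begin{cor}\label{decay}
Let $V$ belong to the residual set $\V\cap\bigcap_{R,n\in\N}\G(R,1+1/n)$. Then every $\ell^2$ solution of \eqref{sys}, of any size, satisfies
\[
\lim_{t\to\pm\infty}\sum_{|j|\ge v|t|}|u_j(t)|^2=0\qquad\text{for all $v>1$.}
\]
\end{cor}

\begin{proof}
Choose $R\ge\sup_t\|u(t)\|$ and $1+1/n<v$. For each $y$, estimate \eqref{cone} at speed $1+1/n$ bounds the limit superior as $t\to\infty$ by $4C_*\sum_jh_\alpha(|j|-y)|u_j(0)|^2$. Let $y\to\infty$. Negative times follow by time reversal.
\end{proof}

\begin{remark}
The perturbations used for density have compact support. So Theorem \ref{main} and Corollary \ref{decay} also hold within the class of potentials with $V_j''>0$. Because $\G(R,v)$ is open, it contains pairs of polynomials arbitrarily close on $[-R,R]$ to any given element of $\V$.
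\end{remark}

\section{The proof of Proposition \ref{A}}\label{PA}

\subsection{An invariant measure}
Since $V\notin\G(R,v)$, there are potentials $V^N\to V$, solutions $u^N$ for $V^N$, and translates $h$ of $h_{1/N}$ for which \eqref{MN} fails. Put $e:=e_0+e_1$ and $J:=J_0+J_1$, computed with $V$. Using $V^N$ instead changes these by $o(1)e$.

Let $X$ be the set of curves $u:\R\to\ell^2$ bounded by $R$ and Lipschitz with a fixed large constant. Under locally uniform convergence of each coordinate, $X$ is compact and metrizable. We regard $e$ and $J$ as continuous functions on $X$ by evaluating at time zero. Define measures on the locally compact space $X\setminus\{0\}$ by
\[
\mu_N:=\frac1{Z_N}\int_0^N\sum_nh'(2n-vt)\,\delta_{S^nu^N(t+\cdot)}\,dt,
\]
with $Z_N$ chosen so that $\int e\,d\mu_N=1$. The failure of \eqref{MN} and Lemma \ref{flux}(iii) give
\[
\int(J-ve)\,d\mu_N\ge-o(1).
\]

A fixed shift in $n$ or $t$ changes $h'$ by a factor $1+O(1/N)$. By Lemma \ref{flux}(ii), applied to the weight $h'$, the quantities $\sum_nh'(2n-vt)e(S^nu^N(t))$ with $|t|\le2N$ are comparable to one another, uniformly in $N$. So the two ends of $[0,N]$ carry a fraction $O(1/N)$ of the mass. It follows that the $\mu_N$ are locally bounded, and that a subsequence converges vaguely to a measure $\mu$ invariant under $S$ and under time translation. This measure is supported on nonzero solutions for $V$, and $\int e\,d\mu\le1$.

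Let $1<v'<v$. By Lemma \ref{flux}(i), the positive part of $J-v'e$ has compact support in $X\setminus\{0\}$. The integral of the negative part is lower semicontinuous under vague convergence. Therefore $\int(J-v'e)\,d\mu\ge v-v'>0$. We conclude that
\begin{equation}\label{fast}
\mu\ne0\qquad\text{and}\qquad\int(J-ve)\,d\mu\ge0 .
\end{equation}

\subsection{The speed}
Identify solutions with their initial data. Let $\mathcal D$ be the Borel set of nonzero $u$ for which the leftmost maximum of $|u_j|$ occurs at $j=0$ or $j=1$. It is a fundamental domain for $S$. Define $\mathsf T u:=S^{n(u)}u(1)$, where $n(u)$ is chosen so that $\mathsf Tu\in\mathcal D$. This map is invertible and preserves $\mu|_{\mathcal D}$ and $H$. Summing over shifts,
\[
\int_{\mathcal D}H\,d\mu=\int e\,d\mu\le1,\qquad\int_{\mathcal D}\int_0^1\sum_jJ_j(u(t))\,dt\,d\mu=\int J\,d\mu .
\]
Thus $H\,d\mu|_{\mathcal D}$ is a finite invariant measure. By \eqref{fast} it has an ergodic component $\mathbb P$ with
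\[
c:=\int\frac1{H}\int_0^1\sum_jJ_j(u(t))\,dt\,d\mathbb P\ge v .
\]

For $\alpha,s\in(0,1)$ define the quantile $\xi=\xi_{\alpha,s}(u)$ by $\E_{h_\alpha(\cdot-\xi)}(u)=sH(u)$. Then $\xi(Su)=\xi(u)-2$. Along a solution, Lemma \ref{flux}(iii) gives
\[
\dot\xi=\frac{\sum_jh_\alpha'(j-\xi)(J_j+O(\alpha e_j))}{\E_{h_\alpha'(\cdot-\xi)}},\qquad\text{so that}\quad|\dot\xi|\le C .
\]
By Birkhoff's theorem, $\xi(u(t))/t$ converges almost surely, as $t\to\pm\infty$, to $c_{\alpha,s}:=\int\int_0^1\dot\xi\,dt\,d\mathbb P$. The difference of two quantiles is invariant under $S$. By recurrence it cannot grow linearly, so $c_{\alpha,s}$ does not depend on $\alpha$ or $s$.

Take $s=1/2$ and let $\alpha\to0$. Since $\E_{h_\alpha(\cdot-y/\alpha)}\to H/(1+e^y)$, we have $\alpha\xi\to0$. Therefore $\dot\xi\to\sum_jJ_j/H$ boundedly, and the common value of the $c_{\alpha,s}$ is $c$. Taking rational $s$ near $0$ and near $1$ now shows that \eqref{conc} holds almost surely.

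\subsection{Exponential localization}
Let $u$ satisfy \eqref{conc}. For $t$ sufficiently negative, $|r_j(t)|>\delta_0$ forces $j\le v_2t$. So \eqref{mono} gives
\[
\frac{d}{dt}\E_{h_a(\cdot-y-v_1t)}\le Ce^{-ay}e^{a(v_2-v_1)t}.
\]
This energy tends to zero as $t\to-\infty$, again by \eqref{conc}. Integrate from $-\infty$, multiply by $e^{ay}$ and let $y\to\infty$. The result is $\|u(t)\|_b^2\le Ce^{av_2t}$ for $t$ sufficiently negative.

For large positive $t$, the inequality $|r_j(t)|>\delta_0$ forces $j\ge v_2t$. The quantity $H-\E_{h_a(\cdot+y-v_1t)}$ tends to zero as $t\to\infty$, and its derivative is at least $-Ce^{-ay}e^{-a(v_2-v_1)t}$. Integrating to $+\infty$ gives $\|u(t)\|_{-b}^2\le Ce^{-av_2t}$ in the same way. Gronwall's inequality covers the remaining times, so $u$ is a pulse.

\subsection{Regularity}
We use the following consequence of the multiplicative ergodic theorem for quasi-compact operators \cite{Ru,Th,GQ}. Consider a uniformly bounded, strongly measurable cocycle of operators on a separable Hilbert space over an ergodic base. Suppose that its $n$-fold products have essential norm at most $e^{\kappa n}$, and let $\kappa'>\kappa$. Then, almost surely, the vectors whose exponential growth rate is less than $\kappa'$ form a subspace of finite codimension.

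Let $\Psi_u(t)$ be the solution operator of \eqref{adj} on the Hilbert space with norm $Q_{e^{a\cdot}}^{1/2}$. On this space $e^aS$ is unitary. The operators $(e^aS)^{n(u)}\Psi_u(1)$ generate a bounded measurable cocycle over $\mathsf T$, whose $n$-fold product is a unitary operator times $\Psi_u(n)$. Since $V_j''(r_j(t))\to1$ as $|j|\to\infty$, Duhamel's formula shows that $\Psi_u(n)-e^{nA}$ is compact. By \eqref{free} we may take $\kappa=bv_0$ and $\kappa'=bv_1$.

Thus, almost surely, the forward bound in \eqref{adm} holds on a subspace of finite codimension. The same argument with $\mathsf T^{-1}$ and the weight $e^{-a\cdot}$ gives the backward bound. So $\mathbb P$-almost every $u$ is a regular pulse. \qed

\section{Rough springs}\label{RO}

\subsection{Construction}
Fix $p\ge3$. Choose a countable family of smooth functions $\eta:\R\to[0,1]$ with compact support in $\R\setminus\{0\}$. We require that every $y\ne0$ have members equal to one near $y$ and supported in arbitrarily small neighborhoods of $y$. Let $(\iota_l,\eta_l)_{l\ge1}$ list each pair consisting of a parity $\iota\in\{0,1\}$ and a member of the family infinitely often. Define $Z=(Z_0,Z_1)$ by requiring the derivatives of order less than $p$ to vanish at zero, and
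\[
Z_\iota^{(p)}(y):=\sum_{l:\,\iota_l=\iota}\nu_l^{-1/2}\eta_l(y)\cos(\nu_ly).
\]
We choose the $\nu_l\to\infty$ inductively, with two requirements. First, $\nu_l^{1/4}$ exceeds the sum of the Lipschitz constants of $\eta_l$ and of all earlier terms. Second, $\sum_{l'>l}\nu_{l'}^{-1/2}\le1/\nu_l$.

Call $V\in\PP_R$ {\it rough} if $V-\ep_0Z\in C^{p+1}$ for some $\ep_0>0$. For $y,y'\in[-R,R]$ with $|y-y'|\le B/\nu_l$, a rough pair satisfies
\begin{multline}\label{rough}
\nu_l^{1/2}\big(V_\iota^{(p)}(y')-V_\iota^{(p)}(y)\big)\\
=\ep_0{\bf 1}_{\iota=\iota_l}\,\eta_l(y)(\cos\nu_ly'-\cos\nu_ly)+O\big((1+B)\nu_l^{-1/4}\big).
\end{multline}
In this section $V$ is rough and constants may depend on it. Each $r_j$ is then $C^{p+1}$, and each component of a solution of \eqref{lin} is $C^p$. We often use the fact that a $C^1$ function which vanishes on a set has zero derivative almost everywhere on that set.

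\subsection{Forces at different strains cannot cancel}
\begin{lemma}\label{cancel}
Let $b_i$ and $x_i$ be finitely many $C^p$ functions on an interval, with $|x_i|\le R$, and let $\iota(i)\in\{0,1\}$. Suppose that $\sum_ib_iV_{\iota(i)}'(x_i)=0$ on a measurable set $E$. Then for almost every $t\in E$ and every $i$ with $\dot x_i(t)\ne0$,
\[
\sum_{i':\ \iota(i')=\iota(i),\ x_{i'}(t)=x_i(t)}b_{i'}(t)=0 .
\]
\end{lemma}

\begin{proof}
Differentiate $p-1$ times. After a null set is removed from $E$, the sum $\sum_ib_i\dot x_i^{p-1}V^{(p)}_{\iota(i)}(x_i)$ agrees on $E$ with a $C^1$ function. Almost every $t\in E$ has three further properties. It is a density point of $E$. Any two $x_i$ that agree at $t$ have the same derivative there. Finally, $\dot x_i(t)\neq0$ implies $x_i(t)\ne0$.

Fix such a $t$ and an $i$ with $\dot x_i(t)\ne0$, and let $\Sigma$ be the sum in the statement. Choose $\eta$ equal to one near $x_i(t)$ and zero at the other values $x_{i'}(t)$. Compare the identity at $t$ and at $t+s/\nu_l$, as $l\to\infty$ along the indices with $(\iota_l,\eta_l)=(\iota(i),\eta)$. By \eqref{rough},
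\[
\Sigma\,\dot x_i(t)^{p-1}\big[\cos(\nu_lx_i(t)+\dot x_i(t)s)-\cos(\nu_lx_i(t))\big]\to0,
\]
uniformly for bounded $s$ with $t+s/\nu_l\in E$. Such $s$ fill any bounded interval up to a set of measure $o(1)$. Hence $\Sigma=0$.
\end{proof}

\subsection{Two strains determine the rest}
\begin{lemma}\label{distinct}
Let $u$ be a pulse.
\begin{enumerate}[(i)]
\item For each $j$, $\dot r_j\ne0$ almost everywhere.
\item For each $j$, $r_{j+1}\ne r_{j-1}$ almost everywhere.
\item Almost every $\rho\in\R$ has the following property. Suppose that $j,j'$ are even, that $s,s'\in\{\pm1\}$, and that
\[
r_j(t)=r_{j'}(t')=\rho,\qquad r_{j+s}(t)=r_{j'+s'}(t').
\]
Then $s=s'$ and $(j'-j,t'-t)$ is a period, possibly the zero period.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\dot r_j=0$ on a set $E$ of positive measure. Then $(LV'(r))_j=0$ almost everywhere on $E$. The forces of the springs $j\pm1$ enter this identity with coefficients of the same sign. So Lemma \ref{cancel} gives $\dot r_{j\pm1}=0$ almost everywhere on $E$. By induction $\dot r(t)=0$ for some $t$, which is impossible for a pulse.

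(ii) Suppose that $r_{j+1}=r_{j-1}$ on a set $E$ of positive measure. Equating second derivatives gives, almost everywhere on $E$,
\[
\frac{V_j'(r_{j+2})}{m_j}+\Big(\frac1{m_{j+1}}-\frac1{m_j}\Big)V_j'(r_j)-\frac{V_j'(r_{j-2})}{m_{j+1}}=0 .
\]
Because $m_0\ne m_1$, no one or two of these coefficients sum to zero. By (i) and Lemma \ref{cancel}, $r_{j-2}=r_j=r_{j+2}$ almost everywhere on $E$. By induction $r(t)\in\ell^2$ has period two in $j$, and hence vanishes, for almost every $t\in E$. This contradicts (i).

(iii) By Sard's theorem we need only consider regular values of all the $r_j$. Fix $j,j',s,s'$ and maximal intervals on which $\dot r_j\ne0$ and $\dot r_{j'}\ne0$, respectively. There are countably many such choices. Where the two ranges overlap, define a $C^{p+1}$ diffeomorphism $\tau$ by $r_{j'}(\tau(t))=r_j(t)$. Put
\[
x_n(t):=r_{j+sn}(t),\qquad\tilde x_n(t):=r_{j'+s'n}(\tau(t)),\qquad E:=\{t:x_1(t)=\tilde x_1(t)\}.
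\]
If $E$ is null, we discard the null set $r_j(E)$ of values $\rho$. Assume then that $E$ has positive measure.

Let $\mu_n$ be the mass between the springs $x_n$ and $x_{n+1}$, and define $\tilde\mu_n$ likewise. Then $\ddot x_n=a_n$ and $\ddot{\tilde x}_n=\dot\tau^2\tilde a_n+(\ddot\tau/\dot\tau)\dot{\tilde x}_n$, where
\[
a_n:=\frac{V_{n+1}'(x_{n+1})-V_n'(x_n)}{\mu_n}+\frac{V_{n-1}'(x_{n-1})-V_n'(x_n)}{\mu_{n-1}}
\]
and $\tilde a_n$ is the same expression with tildes.

Suppose that $x_n=\tilde x_n$ and $x_{n+1}=\tilde x_{n+1}$ almost everywhere on $E$, as is true for $n=0$. Equate first and second derivatives and eliminate $\ddot\tau$. Almost everywhere on $E$ we get
\[
\dot x_n(a_{n+1}-\dot\tau^2\tilde a_{n+1})-\dot x_{n+1}(a_n-\dot\tau^2\tilde a_n)=0 .
\]
Here $V_n'$ is evaluated only at $x_n=\tilde x_n$, at $x_{n+2}$ and at $\tilde x_{n+2}$. The last two terms have coefficients $\dot x_n/\mu_{n+1}$ and $-\dot\tau^2\dot x_n/\tilde\mu_{n+1}$. By (i), (ii) and Lemma \ref{cancel}, almost everywhere on $E$,
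\[
x_{n+2}=\tilde x_{n+2}\qquad\text{and}\qquad\dot\tau^2=\tilde\mu_{n+1}/\mu_{n+1}.
\]
The terms containing $V'_{n+1}$ give $x_{n-1}=\tilde x_{n-1}$ in the same way. By induction $x_n=\tilde x_n$ for all $n$, and $\dot\tau^2=\tilde\mu_1/\mu_1=\tilde\mu_2/\mu_2$.

If $s\neq s'$, these two ratios are $m_0/m_1$ and $m_1/m_0$ in some order, which is impossible. So $s=s'$ and $\dot\tau=\pm1$ almost everywhere on $E$. For some $t\in E$ we therefore have $r(t)=S^{(j'-j)/2}r(\tau(t))$ and, after differentiating, $q(t)=\pm S^{(j'-j)/2}q(\tau(t))$. The minus sign is \eqref{reverse}. Hence $(j'-j,\tau(t)-t)$ is a period. It carries the first interval onto the second, so $\tau(t)-t$ is constant. This proves (iii).
\end{proof}

\subsection{Transversality}
The next lemma says that perturbations of a single spring law detect every relevant solution of \eqref{lin} other than the translation mode.

\begin{lemma}\label{trans}
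Let $u$ be a pulse and let $\phi$ solve \eqref{lin}. Assume one of the following.
\begin{enumerate}[(a)]
\item $u$ is aperiodic and $\phi$ comes from an admissible solution of \eqref{adj}.
\item $u$ has minimal period $(P,t_*)$, this is also a period of $\phi$, and $\phi_j$ and $\dot\phi_j$ are $O(e^{\beta P|t|/t_*})$ for each $j$, with $\beta<b$.
\end{enumerate}
Suppose that
\begin{equation}\label{annih}
\sum_{j\ \mathrm{even}}\int_\R\omega(r_j(t))\phi_j(t)\,dt=0\qquad\text{for all $\omega\in C_c(\R\setminus\{0\})$},
\end{equation}
where in case (b) the sum runs over residues modulo $P$. Then $\phi$ is a constant multiple of $\dot r$.
\end{lemma}

\begin{proof}
For $s=\pm1$ put $N_j^s:=\phi_{j+s}\dot r_j-\phi_j\dot r_{j+s}$, and put $w_j:=\dot\phi_j\dot r_j-\phi_j\ddot r_j$. Since $\phi$ and $\dot r$ both solve \eqref{lin},
\begin{equation}\label{wron}
\dot w_j=\frac{V_{j+1}''(r_{j+1})}{m_{j+1}}N_j^{+1}+\frac{V_{j-1}''(r_{j-1})}{m_j}N_j^{-1}.
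\end{equation}
The main task is to show that $N_j^s=0$.

{\bf Choice of a level.}
Fix a compact interval $I\subset\R\setminus\{0\}$. Consider the pairs $(j,[n,n+1])$, with $j$ even and $n\in\Z$, such that $r_j([n,n+1])$ meets $I$. In case (b) we take $0\le j<P$, and there are finitely many pairs. In case (a) their number for each $n$ is bounded, since $\|u\|\le R$. List them as $(j_i,[n_i,n_i+1])$ in order of increasing $|n_i|$, and put $T_i:=[n_i-1,n_i+2]$. By \eqref{overlap} and \eqref{adj} there is $\gamma'>0$ such that $\phi_{j_i}$, $\phi_{j_i\pm1}$ and their first $p$ derivatives are $O(e^{-\gamma'i})$ on $T_i$.

Consider the set of $\rho$ for which some $t\in T_i$ has $|r_{j_i}(t)-\rho|\le i^{-4}$ and $|\dot r_{j_i}(t)|\le i^{-2}$. Divide $T_i$ into intervals of length $i^{-2}$. As $\ddot r$ is bounded, each of them contributes measure $O(i^{-4})$, so the set has measure $O(i^{-2})$. By the Borel-Cantelli lemma and Sard's theorem, for almost every $\rho_0$ in the interior of $I$ there is $c_0>0$ such that, for all $i$,
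\begin{equation}\label{level}
t\in T_i\ \text{ and }\ |r_{j_i}(t)-\rho_0|\le c_0i^{-4}\quad\Longrightarrow\quad|\dot r_{j_i}(t)|\ge c_0i^{-2}.
\end{equation}
Fix such a $\rho_0$ that also has the property in Lemma \ref{distinct}(iii). Discarding another null set, we may assume that $r_{j\pm1}(t)\neq0$ and $\dot r_{j\pm1}(t)\ne0$ at every {\it crossing}. By a crossing we mean a pair $(j,t)$ with $j$ even and $r_j(t)=\rho_0$, taken modulo periods.

{\bf The contribution of one crossing.}
By \eqref{level}, the $i$th pair contains $O(i^2)$ crossings. Near each of them $\rho=r_j(t)$ is a coordinate, valid for $|\rho-\rho_0|\le c_1i^{-4}$. The measure $\phi_j\,dt$ becomes $\pm g(\rho)\,d\rho$, where $g:=\phi_j/\dot r_j$. Write $r_{j+s}=f_s(\rho)$. We have
\[
g'=w_j/\dot r_j^3,\qquad g''=\dot w_j/\dot r_j^4-3w_j\ddot r_j/\dot r_j^5 .
\]
Insert \eqref{wron} and differentiate $p-2$ more times:
\begin{equation}\label{gp}
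g^{(p)}=\sum_{s=\pm1}c_sV_1^{(p)}(f_s)+g_*,\qquad c_s:=\frac{N_j^s\,(f_s')^{p-2}}{\mu^s\,\dot r_j^4}.
\end{equation}
Here $\mu^s$ is the mass between springs $j$ and $j+s$. The functions $c_s$ and $g_*$ are $C^1$, with $C^1$ norms $O(i^Ce^{-\gamma'i})$, and $|f_s'|=O(i^2)$. The exponent $C$ depends on $p$.

{\bf Isolating one term.}
Single out one crossing and one sign $s$, and denote the corresponding functions by $f$ and $c$. Since $f'(\rho_0)\ne0$, there is a complex valued $\zeta\in C_c^\infty(\R)$ with
\[
\int\zeta\,dx=0,\qquad\int\zeta e^{if'(\rho_0)x}dx=2,\qquad\int\zeta e^{-if'(\rho_0)x}dx=0 .
\]
Take a member $\eta$ of our family equal to one near $f(\rho_0)$. Let $\nu=\nu_l\to\infty$ along the indices with $(\iota_l,\eta_l)=(1,\eta)$, and use \eqref{annih} with
\[
\omega(\rho):=\nu^{p+3/2}\zeta^{(p)}(\nu(\rho-\rho_0)).
\]

The support of $\omega$ lies within the coordinate range of every crossing with index $i\le\nu^{1/5}$. By \eqref{level}, whatever these crossings do not account for lies in the intervals $T_i$ with $i>\nu^{1/5}$. That part contributes $O(\nu^{p+3/2}e^{-\gamma'\nu^{1/5}})=o(1)$. For the other crossings, integrate by parts $p$ times and use \eqref{gp}, \eqref{rough} and $\int\zeta=0$. Each contributes
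\begin{multline*}
\pm\nu^{1/2}\int\zeta(x)g^{(p)}(\rho_0+x/\nu)\,dx\\
=\pm\ep_0\sum_sc_s(\rho_0)\eta(f_s(\rho_0))\int\zeta(x)\cos\big(\nu f_s(\rho_0+x/\nu)\big)dx+O(\nu^{-1/4}i^Ce^{-\gamma'i}).
\end{multline*}
The errors sum to $o(1)$. For the distinguished term, the last integral has modulus $1+o(1)$. Therefore
\[
|c(\rho_0)|\le\|\zeta\|_{L^1}\sum_{\text{other terms}}|c_s(\rho_0)|\,\eta(f_s(\rho_0)).
\]
The series $\sum|c_s(\rho_0)|$ converges. By Lemma \ref{distinct}(iii), no other term has $f_s(\rho_0)=f(\rho_0)$. Shrinking the support of $\eta$ to the point $f(\rho_0)$ gives $c(\rho_0)=0$. So $N_j^s=0$ at the crossing.

{\bf Conclusion.}
This holds for almost every $\rho_0$. By Lemma \ref{distinct}(i) and continuity, $N_j^s\equiv0$ for even $j$, and hence for all $j$. At almost every time no $\dot r_j$ vanishes, so $\phi_i\dot r_j=\phi_j\dot r_i$ for all $i$ and $j$, and by continuity this is true at all times. Since $\dot r(t)\neq0$, we can write $\phi(t)=\alpha(t)\dot r(t)$.

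By \eqref{wron}, each $w_j$ is constant. It tends to zero as $t\to\infty$. Indeed, in case (a) $\psi$ is bounded and $u_j\to0$. In case (b), periodicity and \eqref{pulse} give $u_j=O(e^{-bP|t|/t_*})$. Thus $w_j=0$. Since $w_j=\dot\alpha\,\dot r_j^2$ wherever $\dot r_j\ne0$, the function $\alpha$ is constant.
\end{proof}

\section{The proof of Proposition \ref{B}}\label{PB}

Let $V\in\V$ and let $\ep_0\in(0,1)$ be small. Choose functions $W_1,W_2,\dots$ with $W_i(0)=0$ and $W_i'\in C_c^\infty(\R\setminus\{0\})$. We require that each $\omega\in C_c(\R\setminus\{0\})$ be a uniform limit of linear combinations of the $W_i'$ supported in a fixed compact subset of $\R\setminus\{0\}$. Scale them so that $\sum_i\|W_i'\|_{C^p(\R)}\le\ep_0$. For $\theta\in\Theta:=[-1,1]^{\N}$ put
\[
V^\theta:=V+\ep_0Z+\Big(\sum_i\theta_iW_i,\ 0\Big).
\]
These pairs are rough and share one constant $K_0$. They lie within $O(\ep_0)$ of $V$ in $C^p[-R-1,R+1]$.

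Give $\Theta$ the product of uniform measures. We show that almost no $V^\theta$ has a regular pulse, which proves the proposition. The exceptional sets below are projections of Borel subsets of Polish spaces. They are therefore measurable, and Fubini's theorem applies to them.

\subsection{Counting pulses}
The point of the next lemma is that $C_1$ depends neither on $K$ nor on the number of parameters being varied.

\begin{lemma}\label{count}
There is $C_1$ with the following property. Let $K>0$, let $T\in\N$ be large depending on $K$, and put $\sigma:=e^{-\gamma T/2}$. Consider any family of pulses satisfying \eqref{pulse} with constant $K$, for potentials $V^\theta$ whose parameters differ by at most $\sigma$ in $\ell^\infty$. Then the family splits into at most $e^{C_1T}$ classes, in each of which
\[
\sup_{|t|\le T}\|u(t)-u'(t)\|\le\sigma^{3/4}.
\]
\end{lemma}

\begin{proof}
{\bf A moving norm.}
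Gronwall's inequality gives $\|u(t)\|_{-b}\le Ke^{C_0|t|}$, with $C_0$ independent of $K$. Choose $B_1>0$ and then $B_2\in\N$ so that
\[
b(v_1-B_1)+C_0\le-\gamma,\qquad b(v_1B_2+B_1)-bv_2B_2\le-\gamma .
\]
Put $y(t):=v_1t-B_1T$ and $|\Delta|_t^2:=Q_{h_a(\cdot-y(t))}(\Delta)$. We have $h_a(x)\le e^{ax}$ and $1-h_a(x)\le e^{-ax}$. So, for large $T$, the difference $\Delta$ of two members of the family satisfies
\begin{equation}\label{start}
|\Delta(t)|_t\le CKe^{-\gamma T}\le\sigma\qquad\text{at $t=-B_2T$},
\end{equation}
and
\begin{equation}\label{finish}
\|\Delta(t)\|\le C|\Delta(t)|_t+CKe^{-\gamma T}\le C|\Delta(t)|_t+\sigma\qquad\text{for $|t|\le T$.}
\end{equation}

{\bf One time step.}
Let $\ep\in(0,1/2)$ and $\sigma/\ep\le\delta\le\ep/2$. Suppose that a class has diameter at most $\delta$ in $|\cdot|_s$ at time $s$. We claim that it splits into at most $n_\ep$ subclasses, each of diameter at most $(1+C_2\ep)\delta$ throughout $[s,s+1]$. Here $n_\ep$ depends only on $\ep$ and the data, and $C_2$ is independent of $\ep$.

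By Gronwall's inequality the diameter is at most $C\delta$ on $[s,s+1]$. Fix a member $\bar u$ of the class. Put $\chi_j:=h_a(j-y(s))^{1/2}$ and
\[
Y:=\Big\{j:\ \sup_{[s,s+1]}|\bar r_j|>\ep\quad\text{or}\quad\ep\delta\le\chi_j\le\delta/\ep\Big\}.
\]
The cardinality of $Y$ is bounded in terms of $\ep$. This is because $\bar u$ and its time derivative are bounded in $\ell^2$, and because $\chi_j$ is comparable to an exponential where $\chi_j\le1/2$. For $j\in Y$, the functions $\chi_j(r_j-\bar r_j)/\delta$ are bounded and Lipschitz on $[s,s+1]$, uniformly over the class. By the Arzel\`a-Ascoli theorem we can form at most $n_\ep$ subclasses, in each of which
\[
\sum_{j\in Y}\chi_j^2|r_j-r_j'|^2\le\ep^2\delta^2\qquad\text{on $[s,s+1]$.}
\]

The anharmonic forces of two members differ at site $j$ by at most
\[
C(|r_j|+|r_j'|)|r_j-r_j'|+C\sigma|r_j| .
\]
We estimate this in $\ell^2$ with the weight $\chi_j$. The second term contributes $C\sigma\le C\ep\delta$. The first contributes at most $C\ep\delta$ on each of three sets of sites.
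\begin{itemize}
\item On $Y$, this follows from the choice of subclasses.
\item Where $\chi_j<\ep\delta$, it follows from $\|u\|,\|u'\|\le R$.
\item At the remaining sites $\chi_j>\delta/\ep$. Hence $|r_j-\bar r_j|\le C\delta/\chi_j\le C\ep$, and so $|r_j|+|r_j'|\le C\ep$.
\end{itemize}
By \eqref{free}, the harmonic flow does not increase the moving norm. Duhamel's formula now proves the claim.

{\bf Iteration.}
Fix $\ep$ with $C_2\ep(B_2+1)\le\gamma/16$. By \eqref{start} we may begin at time $-B_2T$ with $\delta=\sigma/\ep$. Take $(B_2+1)T$ steps. The diameters never exceed $e^{\gamma T/16}\sigma/\ep=\sigma^{7/8}/\ep$, which is less than $\ep/2$ for large $T$. We end with at most $n_\ep^{(B_2+1)T}$ classes, and \eqref{finish} completes the proof.
\end{proof}

\subsection{Aperiodic pulses}
Fix an integer $D>4C_1/\gamma$. For a pulse $u$ and an admissible $\psi$, define
\[
\Lambda_i(\psi):=\sum_{j\ \mathrm{even}}\int_\R W_i'(r_j)\phi_j\,dt .
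\]
This converges by \eqref{overlap}.

Suppose that $u$ is regular and aperiodic. If $\Lambda_i(\psi)=0$ for all $i$, then $\phi(0)\in\R\dot r(0)$ by Lemma \ref{trans}. On the other hand, $\psi(0)\mapsto\phi(0)$ has infinite rank on any subspace of finite codimension in the finitely supported data. So the map $\psi\mapsto(\Lambda_i(\psi))_{i\ge1}$ has infinite rank on the admissible solutions.

It follows that $\theta$ belongs to $\mathcal B_{K,M}$ for some $K,M\in\N$, where $\mathcal B_{K,M}$ is the set of parameters for which there exist:
\begin{itemize}
\item a pulse $u$ satisfying \eqref{pulse} with constant $K$, and
\item solutions $\psi^1,\dots,\psi^D$ of \eqref{adj} satisfying \eqref{adm} with constant $K$, such that the $D\times M$ matrix $\Lambda:=(\Lambda_i(\psi^d))$ has $D$ singular values no smaller than $1/K$.
\end{itemize}
These are Borel conditions on $(\theta,u(0),\psi^1(0),\dots,\psi^D(0))$. We show that each $\mathcal B_{K,M}$ is null. Constants called $C'$ may depend on $K$ and $M$, but not on $T$.

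Freeze the $\theta_i$ with $i>M$. For each point in the resulting slice of $\mathcal B_{K,M}$, choose $u$ and $\psi^1,\dots,\psi^D$. Cover $[-1,1]^M$ by $C'\sigma^{-M}$ cubes of side $\sigma$, and apply Lemma \ref{count} in each cube. Fix one member $(\theta,u)$ of a class, and let $(\theta',u')$ be any other. For $|t|\le T$, the difference $\Delta=u'-u$ solves the linearization at $u$ with the additional force
\[
\Xi_j={\bf 1}_{j\ \mathrm{even}}\sum_{i\le M}(\theta_i'-\theta_i)W_i'(r_j)+\Xi_j^*,\qquad
\|\Xi^*\|\le C(\|\Delta\|^2+\sigma\|\Delta\|)\le C\sigma^{3/2}.
\]

Integrate \eqref{pair} over $[-T,T]$ with $\psi=\psi^d$. Neither pulse radiates, so the boundary terms are small. Precisely, \eqref{pulse} and \eqref{adm} give
\[
|\langle\Delta(\pm T),\psi^d(\pm T)\rangle|\le\|\Delta(\pm T)\|_{\mp b}\|\psi^d(\pm T)\|_{\pm b}\le2K^2\sigma^2 .
\]
By \eqref{overlap}, the parts of the integrals $\Lambda_i(\psi^d)$ with $|t|>T$ are $O(\sigma^2)$. Since $\psi^d$ is bounded in $\ell^2$, we obtain
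\[
|\Lambda(\theta'-\theta)|\le C'T\sigma^{3/2}.
\]
So the parameters of one class lie in a set of volume at most $C'\sigma^{M-D}(T\sigma^{3/2})^D$. Summing over classes and cubes, the slice has measure at most
\[
C'e^{C_1T}T^D\sigma^{D/2}=C'T^De^{(C_1-\gamma D/4)T}.
\]
This tends to zero as $T\to\infty$. Hence almost no $V^\theta$ has an aperiodic regular pulse.

\subsection{Periodic pulses}
Here the optical resonance enters directly. It supplies two real solvability conditions, and the speed is only one free parameter.

Fix $P\in2\N$ and a compact interval $I\subset(1,\infty)$. It suffices to treat pulses with minimal period $(P,t_*)$ and $c:=P/t_*$ in the interior of $I$. Such a pulse has the form $r_j(t)=U_j(j-ct)$, with the index of $U$ taken modulo $P$. The profile $U:\R\to\R^P$ is $O(e^{-b|x|})$ and solves
\begin{equation}\label{tw}
c^2U''=-L\big(U+G^\theta(U)\big),\qquad G^\theta(U)_j:=(V_j^\theta)'(U_j)-U_j .
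\end{equation}
On profiles, $L$ is given by \eqref{second} with $F_{j\pm1}$ evaluated at $x\pm1$. It is a symmetric operator.

{\bf The symbol.}
The symbol $\tilde L(k)$ of $L$ is Hermitian for real $k$. The discrete Fourier transform in $j$ splits it into $2\times2$ blocks with eigenvalues $\lambda_\pm(k+2\pi l/P)$, where $0\le l<P/2$ and $\lambda_-(k)<\lambda_+(k)$ are the roots of
\[
m_0m_1\lambda^2-4\lambda+4\sin^2k=0 .
\]
Since $m_0m_1<1$, these eigenvalues and their projections are analytic and bounded in a strip. The equation gives $(2-m_0m_1\lambda)^2\ge4\cos^2k$, and hence
\[
|\lambda_\pm'|\le2|\sin k|\le2\sqrt{\lambda_\pm}.
\]
As $c>1$, the real zeros of $c^2k^2-\lambda_\pm(k+2\pi l/P)$ are therefore simple, with one exception. The function $c^2k^2-\lambda_-(k)$ has a double zero at $k=0$, where $\lambda_-$ also vanishes to second order.

Consequently there is $\beta\in(0,b)$ such that, for all $c\in I$, the matrix
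\[
\Gamma_c(k):=(c^2k^2-\tilde L(k))^{-1}\tilde L(k)
\]
has no poles with $0<|\Im k|\le2\beta$. It is $O(|k|^{-2})$ at infinity. The kernels
\[
\mathcal K_c^\pm(x):=\frac1{2\pi}\int_{\Im k=\pm\beta'}e^{ikx}\Gamma_c(k)\,dk
\]
are real, continuous and independent of $\beta'\in(0,2\beta]$. They and their $c$ derivatives are $O(e^{\mp\beta'x})$ for each such $\beta'$.

Let $k_c>0$ be the unique positive root of $c^2k^2=\lambda_+(k)$. Let $\mathbf z_c$ be an eigenvector of $\tilde L(k_c)$ for the eigenvalue $\lambda_+(k_c)$. Both can be taken smooth in $c$.

{\bf A Fredholm problem.}
Let $\X_\beta$ be the space of continuous $U:\R\to\R^P$ with $e^{\beta|x|}U(x)\to0$ at infinity, under the weighted supremum norm. Take a smooth $\chi$ equal to one for $x\ge1$ and to zero for $x\le-1$. Put
\[
\mathcal T_cG:=\chi\,\mathcal K_c^+*G+(1-\chi)\,\mathcal K_c^-*G,\qquad\mathcal R_cG:=\int_\R\mathbf z_c^*G(x)e^{-ik_cx}dx\in{\bf C}=\R^2 .
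\]
The kernel of $\mathcal T_c$ is continuous and is $O(e^{\beta'(|y|-|x|)})$. Taking $\beta'=3\beta/2$ shows that $\mathcal T_c:\X_{2\beta}\to\X_\beta$ is compact. The map $\mathcal R_c$ is onto because $k_c\ne0$. Also $G^\theta:\X_\beta\to\X_{2\beta}$ is $C^1$.

Taking Fourier transforms and shifting contours, we see that every solution of \eqref{tw} in $\X_\beta$ is a zero of
\[
\mathcal F(U,c,\theta):=\big(U-\mathcal T_cG^\theta(U),\ \mathcal R_cG^\theta(U)\big)\in\X_\beta\times\R^2 .
\]
This map is $C^1$ in $U$, $c$ and any finite set of the $\theta_i$. The derivative $D_U\mathcal F$ is a compact perturbation of $y\mapsto(y,0)$, so it is Fredholm of index $-2$.

{\bf The cokernel.}
Consider a point $(U,c,\theta)$ coming from a pulse of minimal period $(P,P/c)$. We claim that the functionals annihilating both the range of $D_U\mathcal F$ and all the $\partial_{\theta_i}\mathcal F$ form a space of dimension at most one.

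Such a functional is a pair $(\mathfrak m,\zeta)$, where $\zeta\in\R^2$ and $\mathfrak m$ is a vector measure with $\int e^{-\beta|x|}d|\mathfrak m|<\infty$. Define $\Phi$ by
\[
\int\Phi\cdot G\,dx=\mathfrak m(\mathcal T_cG)-\zeta\cdot\mathcal R_cG\qquad\text{for all $G\in\X_{2\beta}$.}
\]
The kernel bound with $\beta'=\beta$ shows that $\Phi$ is continuous and $O(e^{\beta|x|})$. Annihilating the range of $D_U\mathcal F$ means that
\[
d\mathfrak m=\big((V^\theta)''(U)-1\big)\Phi\,dx .
\]
If $\Phi=0$, then $\mathfrak m=0$ and hence $\zeta=0$. So $\Phi$ determines the functional.

For $y\in C_c^\infty$, the function $G=-c^2y''-Ly$ satisfies $\mathcal T_cG=Ly$ and $\mathcal R_cG=0$. Inserting it in the definition of $\Phi$ gives $c^2\Phi''=-L((V^\theta)''(U)\Phi)$. Thus $\phi_j(t):=\Phi_j(j-ct)$ solves \eqref{lin}, and $\Phi'$ is also $O(e^{\beta|x|})$. Annihilating the $\partial_{\theta_i}\mathcal F$ is condition \eqref{annih}. By case (b) of Lemma \ref{trans}, $\Phi$ is a multiple of $U'$. This proves the claim.

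{\bf The dimension count.}
The cokernel of $D_U\mathcal F$ is finite dimensional. So there is $M$ such that the derivative of $\mathcal F$ with respect to $(U,c,\theta_1,\dots,\theta_M)$ has cokernel of dimension at most one. Its index is $M-1$, and therefore its kernel has dimension at most $M$. This bound persists on a neighborhood $\mathcal N$ of our point in $\X_\beta\times I\times\Theta$.

Freeze the $\theta_i$ with $i>M$. Near any zero of $\mathcal F$ in $\mathcal N$, compose $\mathcal F$ with a projection onto the range of its derivative there. By the implicit function theorem, the nearby zeros lie in a $C^1$ manifold of dimension at most $M$. If $U\ne0$ solves \eqref{tw}, so do its translates, and hence $(U',0,0)$ is tangent to this manifold at $U$. The projection of the manifold to $(\theta_1,\dots,\theta_M)$ therefore has rank less than $M$ at every nonzero solution of \eqref{tw}. By Sard's theorem for $C^1$ maps whose domain has dimension at most that of the target, these points project to a null set.

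By separability and Fubini's theorem, the nonzero solutions of \eqref{tw} in $\mathcal N$ occur only for a null set of $\theta\in\Theta$. Countably many neighborhoods $\mathcal N$, periods $P$ and intervals $I$ cover all periodic pulses. So almost no $V^\theta$ has a periodic pulse. This completes the proof of Proposition \ref{B}. \qed

\section{Conclusions/open problems}\label{CQ}

In a generic dimer, supersonic transport is always transient. By \eqref{cone}, a wave of bounded size can get only a bounded distance ahead of a given supersonic ray, up to exponentially small tails. Our argument gives no value for that distance. For a KdV-like wave it should be very large, since the nanopteron ripples are exponentially small \cite{FH3}.

We have perturbed the two springs independently. Lattices with identical springs, including the one in \cite{FW}, have a reflection symmetry that removes one of the two solvability conditions for solitary waves. This is consistent with the waves computed in \cite{VSWP,FH2}. Proposition \ref{A} applies to these lattices, but Proposition \ref{B} does not provide perturbations within their class. We expect that, for a generic common spring law, the only regular pulses are symmetric solitary waves with countably many speeds. We have not proved this.

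Our results also say nothing about the interior of the sound cone, or about its boundary. Standing breathers may survive there, so Corollary \ref{decay} does not assert that solutions tend to zero uniformly. Finally, for lattices of longer period the natural threshold is the largest linear group velocity. Reaching it would require a substitute for the pointwise flux bound in Lemma \ref{flux}(i).

\end{document}
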